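# A short proof of the Strauss conjecture outside nontrapping obstacles in dimensions three and four

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a new proof of the global existence theorem of Hidano, Metcalfe, Smith, Sogge and Zhou, with the same hypotheses and the same conclusion. We estimate a linear wave at each fixed radius, as a function of time. Outside the obstacle the wave is a free wave plus an outgoing wave, and the normalized size of an outgoing wave decreases with the radius. This replaces the abstract Strichartz estimates, the Christ–Kiselev lemma and the higher-order commutator estimates of the original proof.

## 1. Introduction

Let $n\in\{3,4\}$ and $\Omega=\mathbb R^n\setminus\mathcal K$, where $\mathcal K\subset\{|x|<R\}$ is empty or compact with smooth boundary. Put $\Omega_\rho=\Omega\cap\{|x|<\rho\}$. Let $\mathbf g$ be a smooth Riemannian metric that is Euclidean for $|x|\ge R$, and let $B$ be the Dirichlet or Neumann boundary operator.

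**Hypothesis B** (local energy decay). For each $R_0>0$, the solution of $(\partial_t^2-\Delta_{\mathbf g})u=G$, $Bu=0$, with Cauchy data $(f,g)$ satisfies
$$\|u\|_{L^2(\mathbb R_+;H^1(\Omega_{R_0}))}+\|\partial_tu\|_{L^2(\mathbb R_+\times\Omega_{R_0})}\lesssim\|f\|_{H^1}+\|g\|_{L^2}+\|G\|_{L^2(\mathbb R_+\times\Omega)}$$
whenever $f,g,G$ vanish for $|x|>R_0$.

We consider
$$(\partial_t^2-\Delta_{\mathbf g})u=F(u),\qquad Bu=0,\qquad (u,\partial_tu)|_{t=0}=(f,g),\tag{1}$$
where $|F^{(j)}(u)|\lesssim|u|^{p-j}$ for $j=0,1,2$ and small $u$. The data are *compatible* if $f=g=0$ on $\partial\Omega$ in the Dirichlet case, and if $Bf=0$ in the Neumann case. Let $Z$ range over the vector fields $\partial_i$ and $x_i\partial_j-x_j\partial_i$. Let $p_c$ be the positive root of $(n-1)p^2-(n+1)p-2=0$.

**Theorem** ([1, Theorem 1.1]). *Assume Hypothesis B. Let $p_c<p<\frac{n+3}{n-1}$ and $\gamma=\frac n2-\frac2{p-1}$. There is $\varepsilon_0>0$ such that, for all compatible data with*
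$$\varepsilon:=\sum_{|\alpha|\le2}\Big(\|Z^\alpha f\|_{\dot H^\gamma_B(\Omega)}+\|Z^\alpha g\|_{\dot H^{\gamma-1}_B(\Omega)}\Big)<\varepsilon_0,\tag{2}$$
*problem (1) has a global solution with $(Z^\alpha u(t),\partial_tZ^\alpha u(t))\in\dot H_B^\gamma\times\dot H_B^{\gamma-1}$ for all $t\ge0$ and $|\alpha|\le2$.*

### Previous proofs

Without an obstacle, global existence for $p>p_c$ is due to John [2] for $n=3$, Zhou [3] for $n=4$, and Georgiev, Lindblad and Sogge [4] in general. Du, Metcalfe, Sogge and Zhou [5] treated Dirichlet obstacles for $n=4$ with more restrictive data.

The proof of the Theorem in [1], surveyed in [6], has four linear steps:

1. a weighted Strichartz estimate on $\mathbb R^n$, proved by interpolation (found independently by Fang and Wang [7], after Hidano's radial case [8]);
2. local energy decay in fractional Sobolev spaces on $\Omega$;
3. an abstract Strichartz theorem, which uses local-in-time estimates, a partition of the time axis and the Christ–Kiselev lemma, following [9, 10, 11];
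4. an inhomogeneous estimate for two derivatives from $\{\partial_t,Z\}$, with commutator terms.

Later proofs [12, 13] cover more general backgrounds by interpolating local energy estimates of different orders. They require data in $H^3\times H^2$. Adamson, Metcalfe and Wang [14] recently avoided Strichartz estimates by using $r^p$ weights, ghost weights and space-time Klainerman–Sobolev inequalities. Their result allows damping, and is for smooth compactly supported data on $\mathbb R^3$. To my knowledge, [1] remains the simplest proof of the statement above.

### What is new

The contribution is the proof. It needs space-time estimates only for *homogeneous* solutions, and obtains them from one Hilbert space norm: the $\dot H^{1/2-1/p}$ norm in time on the cylinder $|x|=r$.

The new step is Lemma 4 and its use in Proposition 5. The wave scattered by the obstacle is bounded on every distant cylinder by its size on a cylinder near the obstacle. This applies unchanged to its $Z$-derivatives, so no commutator has to be estimated. Steps 3 and 4 disappear, step 2 shrinks to one $L^2$ estimate, and step 1 becomes an application of Plancherel's theorem. The abstract Strichartz theorem of [1] is neither used nor reproved.

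Besides textbook facts, we use two known inequalities for Bessel functions. Their short proofs are in the Appendix. The weighted norm and the final iteration are essentially those of [1, 7], and Lemma 2 is a form of Kato's smoothing argument [15]. Combining Plancherel's theorem with Sobolev embedding in time goes back to Sjölin [16] and Vega [17]. Spherical harmonic expansions are a familiar route to Strichartz estimates [18]. The monotonicity of Hankel functions is a standard tool for the Helmholtz equation [19].

## 2. Notation and standard facts

Put
$$m=\frac{n-1}2,\qquad a=\frac12-\frac1p,\qquad\delta=\gamma-a,\qquad\kappa=\frac2{p-1}.$$
The assumption on $p$ says that $a<\gamma<\frac12$, and it implies $2<p<3$. Thus $a,\delta\in(0,\frac12)$. Also
$$\kappa=\tfrac n2-\gamma=p(m-\delta)-1.\tag{3}$$
We write $\Box=\partial_t^2-\Delta$, $\mathbb S=S^{n-1}$ and $|\varphi|_r=\|\varphi(r\,\cdot)\|_{L^2(\mathbb S)}$. Fix a smooth radial function $\chi$ that vanishes near $\{|x|\le R\}$ and equals $1$ for $|x|\ge2R$.

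**Sobolev spaces on $\Omega$.** Let $A=-\Delta_{\mathbf g}$ with boundary condition $B$, which is self-adjoint on $L^2(\Omega,dV_{\mathbf g})$, and let $P=\sqrt A$. Hypothesis B excludes bounded components of $\Omega$, so $\ker A=0$. We use the standard description of the spaces in (2), which comes from Hardy's inequality, interpolation and elliptic regularity [20, 21].

**(S1)** For $|s|\le1$ we have $\|\varphi\|_{\dot H^s_B}\approx\|P^s\varphi\|_{L^2}$, and the usual Sobolev embeddings hold. Multiplication by $\chi$ is bounded in both directions between $\dot H^s_B$ and $\dot H^s(\mathbb R^n)$.

Let $E=\dot H^\gamma(\mathbb R^n)\times\dot H^{\gamma-1}(\mathbb R^n)$ and $\|(f,g)\|_{D_0}=\|P^\gamma f\|_{L^2}+\|P^{\gamma-1}g\|_{L^2}$.

**(S2)** Since $0<\gamma<\frac12$, we have $(1+A)(f,g)\in D_0$ exactly when $(f,g)$ is compatible and the right side below is finite. In that case
$$\|(1+A)(f,g)\|_{D_0}\approx\|f\|_{H^{2+\gamma}(\Omega_{3R})}+\|g\|_{H^{1+\gamma}(\Omega_{3R})}+\sum_{|\alpha|\le2}\|\partial^\alpha(\chi f,\chi g)\|_E .$$
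This norm controls $\|f\|_{L^\infty}$, because $\gamma<\frac n2<2+\gamma$.

Near the obstacle, the norm in (2) is the $H^{2+\gamma}\times H^{1+\gamma}$ norm, as in [1, §1]. So on compatible data it is equivalent to
$$\|(f,g)\|_{D_2}=\|(1+A)(f,g)\|_{D_0}+\sum_{|\alpha|\le2}\|Z^\alpha(\chi f,\chi g)\|_E .$$

Let $U(t)$ be the linear flow on Cauchy data. By the spectral theorem it commutes with $A$ and is uniformly bounded on $D_0$.

**Sobolev spaces in time.** We use two facts about functions of $t\in\mathbb R$ with values in a Hilbert space.

**(S3)** We have $\dot H^a(\mathbb R)\subset L^p(\mathbb R)$. Since $a<\frac12$, multiplication by the indicator of an interval is bounded on $\dot H^a(\mathbb R)$, uniformly in the interval.

Our basic quantity is
$$N[u](r)=r^m\,\|u(\cdot,r\,\cdot)\|_{\dot H^a(\mathbb R;L^2(\mathbb S))}.$$

**Bessel functions.** For $\nu\ge\frac12$ put $\mu=\nu^2-\frac14\ge0$ and
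$$j_\nu(x)=\sqrt{\pi x/2}\,J_\nu(x),\qquad h_\nu(x)=\sqrt{\pi x/2}\,H^{(1)}_\nu(x).$$
Both solve $y''+(1-\mu/x^2)y=0$. Let $\{Y_\ell\}$ be an orthonormal basis of spherical harmonics, and put $\nu_\ell=\deg Y_\ell+\frac{n-2}2\ge\frac12$.

**Lemma 1.** *Let $\nu\ge\frac12$.*

*(i) If $\operatorname{Im}z>0$, then $|h_\nu(zr)|$ is nonincreasing in $r>0$.*

*(ii) For $x>0$, $\ j_\nu(x)^2\le\min\big(x,\,|1-\mu/x^2|^{-1/2}\big)$.*

These go back to Nicholson and Watson [22, §13.74]; for (ii) see also Krasikov [23]. Part (ii) gives
$$\sup_{\nu\ge1/2}\int_0^\infty|x^{-s}j_\nu(x)|^b\,\frac{dx}x<\infty\qquad(0<s<\tfrac12,\ \ 2\le b<4).\tag{4}$$
Indeed, on $(0,1)$ use $j_\nu^2\le x$. On $(1,\infty)$, $j_\nu$ is uniformly bounded outside $[\frac12\sqrt\mu,2\sqrt\mu]$. That interval contributes at most $\int_{1/2}^2|1-y^{-2}|^{-b/4}\,dy/y<\infty$.

## 3. Three lemmas on linear waves

**Lemma 2** (near the obstacle). *Let $k\in\{0,2\}$ and $(u,\partial_tu)=U(t)(f,g)$. Then*
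$$\|u\|_{\dot H^a(\mathbb R;H^k(\Omega_{3R}))}\lesssim\|(f,g)\|_{D_k}.$$

*Proof.* Write $\|\cdot\|$ for the norm of $L^2(\mathbb R\times\Omega_{4R})$. We first show that
$$\|e^{itP}\varphi\|\lesssim\|P^s\varphi\|_{L^2}\qquad(0\le s\le\tfrac12).\tag{5}$$
Let $G$ be a Schwartz function of $t$ with values in $L^2(\Omega_{4R})$, extended by zero to $\Omega$. Put
$$W(t)=\int_{\mathbb R}P^{-1}\sin((t-\tau)P)\,G(\tau)\,d\tau .$$
This is the difference of the forward and backward solutions with source $G$. Hypothesis B, translated and reversed in time, gives $\|W\|+\|\partial_tW\|\lesssim\|G\|$, first for test functions $G$ and then by density.

We may assume that $\varphi$ has spectral support in a compact set $I\subset(0,\infty)$. Choose $\psi\in C_0^\infty(0,\infty)$ with $0\le\psi\le1$ and $\psi=1$ on $I$. Replace $G$ by $\psi(D_t)G$, where $D_t=-i\partial_t$. This does not change $\int\langle e^{itP}\varphi,G\rangle\,dt$ and does not increase $\|G\|$.

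Now $\int e^{i\tau P}G\,d\tau=0$, and $\xi=\int e^{-i\tau P}G\,d\tau$ has spectral support in $\operatorname{supp}\psi$. Hence $W=\frac1{2i}P^{-1}e^{itP}\xi$, and
$$\|P^{-1/2}\xi\|_{L^2}^2+\|\xi\|_{L^2}^2=2\Big|\int\langle W,G\rangle\,dt\Big|+2\Big|\int\langle\partial_tW,G\rangle\,dt\Big|\lesssim\|G\|^2 .$$
So $\|P^{-s}\xi\|_{L^2}\lesssim\|G\|$. Since $\int\langle e^{itP}\varphi,G\rangle\,dt=\langle\varphi,\xi\rangle$, (5) follows by duality.

Write $u=\sum_\pm e^{\pm itP}\varphi_\pm$ with $\varphi_\pm=\frac12(f\mp iP^{-1}g)$, again first for data with compact spectral support. We have $|D_t|^ae^{\pm itP}\varphi_\pm=e^{\pm itP}P^a\varphi_\pm$ and $a+\delta=\gamma$. So (5) with $s=\delta$ gives
$$\||D_t|^au\|\lesssim\|(f,g)\|_{D_0}.$$
This proves the case $k=0$. For $k=2$, apply the same bound to $Au$ and use the elliptic estimate
$$\|\varphi\|_{H^2(\Omega_{3R})}\lesssim\|\varphi\|_{L^2(\Omega_{4R})}+\|A\varphi\|_{L^2(\Omega_{4R})}.$$
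Only the first term of the $D_2$ norm is used, so spectral truncation extends the bounds to all data. ∎

**Lemma 3** (free waves). *If $\Box v=0$ on $\mathbb R\times\mathbb R^n$, then*
$$\|r^{-\delta}N[v]\|_{L^p(dr/r)}\lesssim\|(v,\partial_tv)(0)\|_E.\tag{6}$$
*Moreover, functions $G$ on $\mathbb R^n$ satisfy the dual trace inequality*
$$\|G\|_{\dot H^{\gamma-1}(\mathbb R^n)}\lesssim\int_0^\infty r^\kappa|G|_r\,dr.\tag{7}$$

*Proof.* It suffices to treat $v=e^{it|D|}\varphi$ with $\hat\varphi\in C_0^\infty(\mathbb R^n\setminus0)$. Fourier inversion in polar coordinates [24, Ch. IV, §3] gives
$$r^mv(t,r\omega)=\sum_\ell Y_\ell(\omega)\int_0^\infty e^{it\lambda}j_{\nu_\ell}(\lambda r)\,c_\ell(\lambda)\,d\lambda,\qquad\|\varphi\|_{\dot H^s}^2\approx\sum_\ell\int_0^\infty\lambda^{2s}|c_\ell|^2\,d\lambda .$$
By Plancherel's theorem in $t$,
$$\big(r^{-\delta}N[v](r)\big)^2=2\pi\sum_\ell\int_0^\infty\big|(\lambda r)^{-\delta}j_{\nu_\ell}(\lambda r)\big|^2\,\lambda^{2\gamma}|c_\ell(\lambda)|^2\,d\lambda .$$
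Take the $L^{p/2}(dr/r)$ norm. Minkowski's inequality and (4), with $(s,b)=(\delta,p)$, give (6).

Next set $t=0$ and apply Cauchy–Schwarz in $\lambda$. By (4) with $(s,b)=(\frac12-\gamma,2)$,
$$r^{2m}|\varphi|_r^2\lesssim\|\varphi\|_{\dot H^{1-\gamma}}^2\sup_\nu\int_0^\infty\lambda^{2\gamma-2}j_\nu(\lambda r)^2\,d\lambda\lesssim r^{1-2\gamma}\|\varphi\|^2_{\dot H^{1-\gamma}}.$$
Thus $r^{n-1}|\varphi|_r\lesssim r^\kappa\|\varphi\|_{\dot H^{1-\gamma}}$, and (7) follows by duality. ∎

**Lemma 4** (outgoing waves). *Suppose that $\Box w=0$ in $\mathbb R\times\{|x|>2R\}$, that $w=0$ for $|x|>2R+|t|$, and that $\|w(t)\|_{L^2(|x|>2R)}$ grows at most polynomially. Then for almost all $2R<\rho<r$,*
$$r^m\|w(\cdot,r\,\cdot)\|_{L^p(\mathbb R_+;L^2(\mathbb S))}\lesssim N[w](\rho),$$
*with a constant depending only on $p$.*

*Proof.* For $\operatorname{Im}z>0$ put
$$\tilde w(z)=\int_0^\infty e^{izt}w(t)\,dt\in L^2(|x|>2R).$$
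Since $w$ vanishes near $\{t=0,\ |x|>2R\}$, we have $(\Delta+z^2)\tilde w(z)=0$ for $|x|>2R$.

Let $y(r)$ be the $Y_\ell$-coefficient of $r^m\tilde w(z,r\,\cdot)$. It lies in $L^2(2R,\infty)$ and solves
$$y''+\big(z^2-(\nu_\ell^2-\tfrac14)r^{-2}\big)y=0.$$
So it is a multiple of $h_{\nu_\ell}(zr)$, because all other solutions grow exponentially. By Lemma 1(i), $r^m|\tilde w(z)|_r$ is nonincreasing in $r$.

For $\sigma>0$, the function $\lambda\mapsto\tilde w(\lambda+i\sigma)$ is the Fourier transform in time of $w_\sigma=e^{-\sigma t}1_{t>0}\,w$. Plancherel's theorem therefore gives $N[w_\sigma](r)\le N[w_\sigma](\rho)$.

The cutoff $e^{-\sigma t}1_{t>0}=\int_0^\infty\sigma e^{-\sigma T}1_{(0,T)}(t)\,dT$ is an average of indicators of intervals. So (S3) gives, uniformly in $\sigma$,
$$r^m\|w_\sigma(\cdot,r\,\cdot)\|_{L^p(\mathbb R;L^2(\mathbb S))}\lesssim N[w_\sigma](r)\le N[w_\sigma](\rho)\lesssim N[w](\rho).$$
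Let $\sigma\downarrow0$ along a sequence and use monotone convergence. ∎

## 4. The linear estimate

For $k\in\{0,2\}$ define
$$\|\varphi\|_{X_k}^p=\|\varphi\|_{H^k(\Omega_{3R})}^p+\sum_{|\alpha|\le k}\int_{3R}^\infty r^\kappa\,|Z^\alpha\varphi|_r^p\,dr .$$

**Proposition 5.** *Let $(u,\partial_tu)=U(t)(f,g)$. Then*
$$\|u\|_{L^p(\mathbb R_+;X_k)}\lesssim\|(f,g)\|_{D_k}\qquad(k=0,2),\tag{8}$$
$$\|u\|_{L^\infty(\mathbb R\times\Omega)}\lesssim\|(f,g)\|_{D_2},\qquad\|U(t)(f,g)\|_{D_2}\lesssim(1+|t|)^2\|(f,g)\|_{D_2}.\tag{9}$$

*Proof.* The $L^\infty$ bound follows from (S2) and the spectral theorem. For the rest, normalize $\|(f,g)\|_{D_k}=1$ and let $|\alpha|\le k$. On $\mathbb R\times\mathbb R^n$ write
$$\chi u=v+w,$$
where $v$ is the free wave with data $(\chi f,\chi g)$. Then $Z^\alpha v$ is a free wave whose Cauchy data are $O(1)$ in $E$ at all times. The function $w$ has zero data, and $\Box w$ is supported in $|x|\le2R$. So $w$ vanishes for $|x|>L:=2R+|t|$.

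By (S1) and (S2), the ordinary spatial derivatives of $(w,\partial_tw)$ of order at most $k$ are $O(1)$ in $E$. Near the support of $w$ we can write $x_i=L\beta_i(x/L)$ with fixed $\beta_i\in C_0^\infty$. By scaling, multiplication by $\beta_i(x/L)$ is bounded on $E$ uniformly in $L$. Hence
$$\|Z^\alpha(w,\partial_tw)(t)\|_E\lesssim(1+|t|)^2.$$
This proves the second part of (9).

By Sobolev embedding and the support condition, it also shows that $\|Z^\alpha w(t)\|_{L^2}$ grows at most polynomially. Since $Z$ commutes with $\Box$, Lemma 4 applies to $Z^\alpha w$.

For $|x|>2R$ we have $w=u-v$. So Lemma 2 and (6) give
$$\int_{2R}^{3R}N[Z^\alpha w]\,d\rho\le\int_{2R}^{3R}\big(N[Z^\alpha u]+N[Z^\alpha v]\big)\,d\rho\lesssim1 .$$
Average Lemma 4 over $\rho\in(2R,3R)$, and apply (S3) to $Z^\alpha v$. For almost every $r>3R$ we obtain
$$r^m\|Z^\alpha u(\cdot,r\,\cdot)\|_{L^p(\mathbb R_+;L^2(\mathbb S))}\lesssim N[Z^\alpha v](r)+1 .$$

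Multiply by $r^{-\delta}$ and take the norm in $L^p((3R,\infty),dr/r)$. The right side is $O(1)$ by (6) and because $\delta>0$, which is the condition $p>p_c$. By (3) and Fubini's theorem, this bounds the exterior part of the norm in (8). The part on $\Omega_{3R}$ is bounded by Lemma 2 and (S3). ∎

## 5. Proof of the Theorem

**The nonlinearity at a fixed time.** Define $q\in(1,2)$ by $\frac1q=\frac12+\frac{1-\gamma}n$. Then $L^q\subset\dot H^{\gamma-1}$ and $W^{2,q}(\Omega_{3R})\subset H^{1+\gamma}(\Omega_{3R})$. Use these embeddings for $|x|<3R$ and (7) for $|x|>3R$. With (S1) and (S2), this gives
$$\|(0,G)\|_{D_k}\lesssim\|G\|_{W^{k,q}(\Omega_{3R})}+\sum_{|\alpha|\le k}\int_{3R}^\infty r^\kappa|Z^\alpha G|_r\,dr\qquad(k=0,2).\tag{10}$$
For $k=2$ in the Dirichlet case, we assume here that $G$ vanishes on $\partial\Omega$.

Let $\varphi,\psi\in X_2$ be small in $L^\infty$. In the Dirichlet case assume that they vanish on $\partial\Omega$; then so does $F(\varphi)$. For $|\alpha|\le2$,
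$$|Z^\alpha F(\varphi)|\lesssim|\varphi|^{p-1}|Z^\alpha\varphi|+|\varphi|^{p-2}\sum_Z|Z\varphi|^2,$$
and
$$|F(\varphi)-F(\psi)|\lesssim(|\varphi|+|\psi|)^{p-1}|\varphi-\psi|.$$

Since $n\le4$, we have $H^2(\mathbb S)\subset L^\infty$ and $H^1(\mathbb S)\subset L^4$. The rotation fields span the tangent spaces of $\mathbb S$, so
$$|Z^\alpha F(\varphi)|_r\lesssim\sum_{|\alpha'|\le2}|Z^{\alpha'}\varphi|_r^p.$$
On $\Omega_{3R}$ we have $H^1\subset L^4$, and $H^2\subset L^b$ for all $b<\infty$. Since $q<2$, Hölder's inequality gives
$$\|F(\varphi)\|_{W^{2,q}(\Omega_{3R})}\lesssim\|\varphi\|^p_{H^2(\Omega_{3R})}.$$
The difference is estimated by the same embeddings, with $\varphi-\psi$ placed in $L^2$ and with Hölder's inequality in $r$. Thus (10) yields
$$\|(0,F(\varphi))\|_{D_2}\lesssim\|\varphi\|_{X_2}^p,\tag{11}$$
$$\|(0,F(\varphi)-F(\psi))\|_{D_0}\lesssim\big(\|\varphi\|_{X_2}+\|\psi\|_{X_2}\big)^{p-1}\|\varphi-\psi\|_{X_0}.\tag{12}$$

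**Contraction.** For small $\eta$, let $\mathcal B$ be the set of functions $u$ on $\mathbb R_+\times\Omega$ with
$$\|u\|_{L^pX_2}+\|u\|_{L^\infty}\le\eta.$$
In the Dirichlet case we also require $u(t)|_{\partial\Omega}=0$ for almost every $t$. By weak compactness, $\mathcal B$ is complete in the metric of $L^pX_0$.

For $u\in\mathcal B$, (11) shows that $(0,F(u))\in L^1(\mathbb R_+;D_2)$. Let $\Phi u(t)$ be the first component of
$$U(t)(f,g)+\int_0^tU(t-\tau)\big(0,F(u(\tau))\big)\,d\tau.\tag{13}$$
Minkowski's inequality, Proposition 5, (11) and (12) give
$$\|\Phi u\|_{L^pX_2}+\|\Phi u\|_{L^\infty}\le C\varepsilon+C\eta^p,$$
$$\|\Phi u-\Phi\tilde u\|_{L^pX_0}\le C\eta^{p-1}\|u-\tilde u\|_{L^pX_0}.$$
By (9), the pair (13) lies in $D_2$ for every $t\ge0$. In particular it satisfies the boundary conditions.

Take $\eta=2C\varepsilon$. If $\varepsilon_0$ is small, $\Phi$ is a contraction of $\mathcal B$. By Duhamel's formula its fixed point is a global solution of (1), and $(u,\partial_tu)(t)\in D_2$ for all $t\ge0$. This is the asserted regularity. ∎

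## Appendix. Proof of Lemma 1

If $\mu=0$, then $h_\nu=-ie^{ix}$ and $j_\nu=\sin x$, and the lemma is clear. Let $\mu>0$. Drop the index $\nu$, and for $x>0$ put $V=1-\mu/x^2$ and $M=|h|^2$. The Wronskian relation is $\operatorname{Im}(\bar hh')=1$, so $M>0$. Hankel's expansion at infinity gives $M=1+O(x^{-2})$ and $M',M''=O(x^{-3})$.

**(i)** From $h''+Vh=0$ we get $M'''+4VM'+2V'M=0$. Put
$$K=x^3\big(M''^2+4VM'^2\big)+8\mu MM'.$$
Differentiating and using $x^3V'=2\mu$, we find
$$K'=3x^2M''^2+(12x^2+4\mu)M'^2\ge0 .$$
Now $K\to0$ at infinity, and the equation for $M$ shows that $M$ is not constant on any half-line. So $K<0$ everywhere. Hence $M'$ never vanishes, and $M'<0$ where $V>0$. Thus $M'<0$ on $(0,\infty)$.

If $h(z)=0$ with $\operatorname{Im}z>0$, then $h(zr)$ would be a Dirichlet eigenfunction of the nonnegative operator $-\partial_r^2+\mu/r^2$ on $(1,\infty)$. Its eigenvalue would be $z^2\notin[0,\infty)$, which is impossible.

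So for $r>\rho>0$, the function $\Theta(z)=h(zr)/h(z\rho)$ is holomorphic in the upper half-plane and continuous up to $\mathbb R\setminus0$. It is bounded, since $h(z)\sim c\,z^{1/2-\nu}$ at $0$ and $h(z)\sim c'e^{iz}$ at infinity. On the real axis $|\Theta|\le1$, because $|h(-x)|=|h(x)|$ and $M$ decreases. The Phragmén–Lindelöf principle gives $|\Theta|\le1$ throughout.

**(ii)** Write $h=\sqrt M\,e^{i\theta}$. Then $M\theta'=1$ and $j=\sqrt M\cos\theta$, so
$$(j^2)'=M'\cos^2\theta-\sin2\theta\le1 .$$
Since $j(0)=0$, this gives $j^2\le x$.

On the interval where $V<0$, both $j$ and $j'$ are positive, because $j\sim c\,x^{\nu+1/2}$ at $0$ with $c>0$ and $j''=|V|j$. The function $j'^2+Vj^2$ tends to $0$ at $0$ and has derivative $V'j^2\ge0$. Hence $|V|^{1/2}j^2\le jj'\le\frac12$.

On the interval where $V>0$, put $y=V^{1/4}j$ and $d\xi=V^{1/2}dx$. Then
$$y_{\xi\xi}+Qy=0,\qquad Q=1+\frac{5V'^2}{16V^3}-\frac{V''}{4V^2}.$$
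Here $V$ increases to $1$, while $V'$ and $-V''$ decrease to $0$. So $Q$ decreases to $1$. Sonin's function $y^2+y_\xi^2/Q$ has derivative $-Q_\xi y_\xi^2/Q^2\ge0$ and tends to $1$ at infinity. Hence $V^{1/2}j^2=y^2\le1$. ∎
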